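\documentclass{article}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj}{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{defn}{section}

\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{rmk}{section}

\begin{document}

\title{The $O(G)$ conjecture away from double edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The $O(G)$ conjecture of Ashley-Marcus-Tuncel and the bunchy factor conjecture of MacDonald extend the road colouring problem to graphs of non-constant out-degree. We prove both conjectures for every strongly connected graph $G$ such that the adjacency matrix of the minimal right-resolving factor $M(G)$ has no entry equal to $2$. The earlier results that restrict only $M(G)$ require it either to have no parallel edges or to be a cycle with multiple edges. We also allow entries equal to $2$ under any one of three further hypotheses, and thereby extend Morrison's theorem on weakly almost bunchy graphs. The conjectures remain open in general.
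\end{abstract}

\section{Introduction}

\subsection{Background: the road problem for non-constant out-degree}

The road colouring theorem says that the edges of a strongly connected, aperiodic graph of constant out-degree can be labelled so as to give a synchronizing automaton. It was conjectured by Adler-Goodwyn-Weiss \cite{agw} and proved by Trahtman \cite{traht}; periodic graphs are treated in \cite{bp,bf}.

When the out-degree of a graph $G$ varies, labellings are replaced by right-resolving homomorphisms onto a canonical smallest graph $M(G)$. While classifying one-sided Markov chains, Ashley-Marcus-Tuncel \cite{amt} asked whether a strongly connected graph always has a unique minimal synchronizing factor $O(G)$. This is the $O(G)$ conjecture. MacDonald \cite{mac} formulated the bunchy factor conjecture, which identifies a specific synchronizing factor of $G$, and showed that it implies the $O(G)$ conjecture.

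The cases known to us are of two kinds. The first kind restricts only $M(G)$. Both conjectures hold if $M(G)$ has no parallel edges \cite[Corollary 4.3]{amt}, and if $M(G)$ is a cycle of bunches, meaning a single directed cycle whose edges may be repeated \cite[Theorem 4.3]{mac}. The second kind restricts the way $G$ lies over $M(G)$. Both conjectures hold for almost bunchy graphs \cite{mac} and, more generally, for weakly almost bunchy graphs \cite{mor}. Morrison \cite{mor} also proves the bunchy factor conjecture for bi-resolving graphs.

\subsection{Main ideas and contributions}

Our main result (Theorem \ref{thm-main}) proves both conjectures whenever $M(G)$ has no \textit{double edge}, that is, no ordered pair of states joined by exactly two edges. Nothing else is assumed about the shape of $M(G)$ or about $G$. The theorem also admits double edges that satisfy one of three conditions. It is deduced from a structural statement (Theorem \ref{thm-structure}), according to which a minimal counterexample can fail to be bunchy only over double edges, and only in a restricted way.

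As in \cite{ckk,kari,traht,mac}, the task is to find a colouring with a nontrivial stable pair. Trahtman does so by recolouring edges while iterating a single letter. Two things go wrong for general $M(G)$, and each is met by one of our main ideas.

First, a useful word may have to cross the same family of parallel edges many times, so that one recolouring acts at many places in the word. If the family has at least three members, we reserve one colour as a \textit{bypass}, never to be changed, and exchange only two of the others. The unchanging colours give a set of states on which they act by a transitive group, and the problem reduces to one about a graph of out-degree two together with this group. Laying out one colour along a spanning tree is a familiar opening in the subject \cite{obrien,fried}.

Second, in the reduced problem, two states with the same followers need not form a stable pair, so Trahtman's argument does not finish. We amalgamate such states, apply his argument if any choice of edges survives, and otherwise use the group to show that the graph has a very special form (Proposition \ref{prop-group}). That form is handled by a linear criterion for stability, with a last step modelled on Kari's proof for Eulerian graphs \cite{kari}.

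Over a double edge there is no colour to spare. We obtain partial results there using the weights of Friedman \cite{fried}, but we do not settle this case.

\subsection{Organization of the paper}

In \S\S \ref{sec-graphs}--\ref{sec-stab}, we fix notation, quote what we need from \cite{amt,mac}, and give the linear criterion. In \S \ref{sec-results}, we state the theorems, reduce them to three propositions, and describe what is left open. The two propositions on double edges are proved in \S \ref{sec-double}, and the proposition on bypasses in \S \ref{sec-bypass}.

\section{Graphs and graph homomorphisms}\label{sec-graphs}

\subsection{Basic definitions}

We follow the terminology of \cite{mac}. Graphs are finite and directed, with loops and parallel edges permitted. A graph $G$ has states $V(G)$ and edges $E(G)$. We write $E_{IJ}(G)$ for the set of edges from $I$ to $J$, and $F(I)$ for the set of \textit{followers} of $I$, i.e.\ the targets of its outgoing edges. A \textit{word} is an edge path, possibly empty.

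A \textit{right-resolver} $\Phi: G \to H$ is a surjective graph homomorphism that maps the edges leaving each state bijectively onto the edges leaving its image. We write $H \leq_R G$ if one exists. Isomorphic graphs are identified.

\begin{thm}[\cite{amt}, Theorem 3.2 and Corollary 3.3(a)]\label{thm-mg}
Every graph $G$ has a unique $\leq_R$-minimal factor $M(G) \leq_R G$, and all right-resolvers $G \to M(G)$ have the same state map $\Sigma_G$.
\end{thm}

From now on, $G$ is strongly connected, $M = M(G)$, and $V_I = \Sigma_G^{-1}(I)$ is the \textit{fiber} of $I \in V(M)$. An edge of $G$ from $V_I$ to $V_J$ \textit{lies over} $(I,J)$. We call a right-resolver $G \to M$ a \textit{colouring}, and the edges of $M$ \textit{colours}. To specify a colouring is to choose, independently for all $I,J \in V(M)$ and $p \in V_I$, a bijection from the edges leading from $p$ into $V_J$ onto $E_{IJ}(M)$.

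\subsection{Forks and double edges}

\begin{defn}[forks and double edges]
Let $I,J \in V(M)$. A state $p \in V_I$ is a \textit{fork over} $(I,J)$ if $|F(p) \cap V_J| \geq 2$. The graph $G$ is \textit{bunchy} if it has no forks. The pair $(I,J)$ is a \textit{double edge} if $|E_{IJ}(M)| = 2$.
\end{defn}

Given a colouring, distinct colours $a,b \in E_{IJ}(M)$, and $p \in V_I$, we obtain another colouring by exchanging the colours $a$ and $b$ on the edges leaving $p$. We call this a \textit{flip} at $p$.

\section{Stability and synchronization}\label{sec-stab}

\subsection{Transitions and synchronizing factors}

Let $\Phi: G \to H$ be a right-resolver. A word $u$ in $H$ lifts uniquely from each state $p$ above its source, and $p \cdot u$ denotes the endpoint of the lift. Two states $p,q$ with the same image $I$ are \textit{stable}, written $p \sim_\Phi q$, if every word $u$ starting at $I$ has an extension $uv$ with $p \cdot uv = q \cdot uv$. The relation $\sim_\Phi$ is \textit{trivial} if it is equality. We call $\Phi$ a \textit{synchronizer} if any two states with the same image are stable, and we write $H \leq_S G$ if there is a synchronizer $G \to H$.

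\begin{thm}[\cite{mac}, Theorem 3.3 and Propositions 5.9, 5.10]\label{thm-mac}
Let $G$ be a strongly connected graph.
\begin{enumerate}[label=(\arabic*)]
\item For each right-resolver $\Phi$ on $G$, there is a synchronizer from $G$ onto a graph whose states are the $\sim_\Phi$ classes. A composition of two right-resolvers is a synchronizer if and only if both of them are.
\item Among the bunchy graphs $H \leq_R G$, there is a unique $\leq_R$-maximal one, $B(G)$. Every right-resolver from $G$ onto a bunchy graph $H$ is a composition of right-resolvers $G \to B(G) \to H$.
\item At most one $\leq_S$-minimal graph $H \leq_S G$ is bunchy.
\end{enumerate}
\end{thm}

By (1), every colouring of a $\leq_S$-minimal graph has trivial stability relation.

\begin{conj}[$O(G)$ conjecture \cite{amt}]
For every strongly connected graph $G$, there is exactly one $\leq_S$-minimal graph $O(G) \leq_S G$.
\end{conj}

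\begin{conj}[bunchy factor conjecture \cite{mac}]
For every strongly connected graph $G$, we have $B(G) \leq_S G$.
\end{conj}

\subsection{A sufficient condition for stability}

Fix a colouring $\Phi$. A \textit{minimal image} is a set $U = V_I \cdot u$ whose cardinality cannot be reduced by applying a further word; the word $u$ is then called \textit{magic}. Words map minimal images bijectively onto minimal images. We use the following facts \cite[Lemmas 3.6, 3.7]{mac}: all minimal images have the same cardinality; every state belongs to one; and $p,q \in V_I$ are stable if and only if $p \cdot u = q \cdot u$ for every magic word $u$ starting at $I$.

For a finite set $T$, we regard the elements of $T$ as the basis of $\R^T$ and put $[U] = \sum_{p \in U} p$ for $U \se T$. Maps between sets act on the right and are extended linearly. A \textit{dipole} is a vector $y - z$, where $y,z$ are distinct elements of $T$. The next lemma is a linear form of Trahtman's criterion, which concerns two minimal images differing in one state \cite[Proposition 3.8]{mac}.

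\begin{lemma}\label{lemma-dipole}
If a dipole $y - z$ is a linear combination of vectors $[U]$, for minimal images $U \se V_I$, then $y \sim_\Phi z$.
\end{lemma}

\begin{proof}
Let $u$ be a magic word starting at $I$. It maps every minimal image in $V_I$ bijectively onto $W = V_I \cdot u$, so $y \cdot u - z \cdot u$ is a multiple of $[W]$. Its coordinates sum to zero, so it is zero.
\end{proof}

\section{The two conjectures and double edges}\label{sec-results}

\subsection{Statement of the theorems}

\begin{thm}\label{thm-main}
Let $G$ be a strongly connected graph. Suppose that $M(G)$ has no double edges or, more generally, that each double edge $(I,J)$ satisfies at least one of the following conditions:
\begin{enumerate}[label=(\alph*)]
\item for all $p,q \in V_I$, there is a path from $p$ to $q$ with no edge over $(I,J)$;
\item there are at most three forks over $(I,J)$;
\item $|V_I| \leq 4$.
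\end{enumerate}
Then $B(G) \leq_S G$, and there is exactly one $\leq_S$-minimal graph $O(G) \leq_S G$. Moreover, $O(G) = O(B(G))$.
\end{thm}

\begin{rmk}
A graph is weakly almost bunchy \cite{mor} if, whenever $D = |E_{IJ}(M)| \geq 2$, at most one state of $V_I$ has $D$ distinct followers in $V_J$. Theorem \ref{thm-main} removes this restriction for $D \geq 3$, and raises ``one'' to ``three'' for $D = 2$. It does not contain the results on cycles of bunches \cite{mac} and bi-resolving graphs \cite{mor}, since those allow arbitrarily many forks over a double edge.
\end{rmk}

\begin{rmk}
The graph $O(B(G))$ is the stability quotient of $B(G)$, and can be constructed in polynomial time \cite[Theorem 5.4 and \S 7]{mac}. The same therefore holds for $O(G)$ under the hypotheses of Theorem \ref{thm-main}.
\end{rmk}

\begin{thm}\label{thm-structure}
Let $G$ be strongly connected and $\leq_S$-minimal, and suppose that $G$ has a fork over $(I,J)$. Then:
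\begin{enumerate}[label=(\arabic*)]
\item $(I,J)$ is a double edge;
\item no fork over $(I,J)$ can be reached from every state of $V_I$ by paths with no edge over $(I,J)$;
\item there are at least four forks over $(I,J)$;
\item some state of $V_I$ is not a fork over $(I,J)$.
\end{enumerate}
\end{thm}

\subsection{Reduction to three propositions}

The first proposition is the main step. Its proof occupies \S \ref{sec-bypass}, and the other two are proved in \S \ref{sec-double}.

\begin{prop}\label{prop-bypass}
Let $\Phi$ be a colouring, let $a,b \in E_{IJ}(M)$, and let $x \in V_I$ satisfy $x \cdot a \neq x \cdot b$. Suppose that each state of $V_I$ is sent to $x$ by some word containing neither $a$ nor $b$. Then some colouring has nontrivial stability relation.
\end{prop}

\begin{prop}\label{prop-few}
If there are one, two, or three forks over some double edge, then some colouring has nontrivial stability relation.
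\end{prop}

\begin{prop}\label{prop-all}
If $(I,J)$ is a double edge and every state of $V_I$ is a fork over $(I,J)$, then some colouring has nontrivial stability relation.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm-structure}]
Every colouring of $G$ has trivial stability relation. Let $x$ be a fork over $(I,J)$, so that $|E_{IJ}(M)| \geq 2$. Suppose that $E_{IJ}(M)$ contains three distinct colours $a,b,c$. For each state $p \neq x$ of $G$, select the first edge of a shortest path from $p$ to $x$. Choose a colouring that gives colour $c$ to every selected edge lying over $(I,J)$, and gives colours $a,b$ to two edges leaving $x$ with different targets. The selected edges lead from every state to $x$ and avoid the colours $a,b$. This contradicts Proposition \ref{prop-bypass}, and proves (1).

Part (2) is Proposition \ref{prop-bypass} with $E_{IJ}(M) = \{a,b\}$ and any colouring. Parts (3) and (4) are Propositions \ref{prop-few} and \ref{prop-all}.
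\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\Psi: G \to H$ be a right-resolver. Then $H$ is strongly connected. By Theorem \ref{thm-mg}, $M(H) = M$ and $\Psi$ maps each fiber of $G$ onto the corresponding fiber of $H$. A path with no edge over $(I,J)$ is mapped to a path of the same kind, and every preimage of a fork over $(I,J)$ is a fork over $(I,J)$. Hence each of (a), (b), (c) passes from $G$ to $H$.

Now let $H \leq_S G$ be $\leq_S$-minimal. If $H$ had a fork over $(I,J)$, then by Theorem \ref{thm-structure}, $(I,J)$ would be a double edge satisfying none of (a), (b), (c). So $H$ is bunchy, and it is unique by Theorem \ref{thm-mac}(3). Parts (1) and (2) of that theorem give $H \leq_S B(G) \leq_S G$. Finally, a $\leq_S$-minimal synchronizing factor of $B(G)$ is also one of $G$, so it equals $H$.
\end{proof}

\subsection{The remaining case}

By Theorem \ref{thm-structure}, both conjectures would follow if one could produce a nontrivial stable pair whenever there is a fork over a double edge and (2)--(4) hold. We have not been able to do so. Over a double edge, a flip alters both colours, and the words used in \S \ref{sec-bypass} to move states into position may themselves change under flips. For example, the conjectures now hold for all strongly connected $G$ such that $M(G)$ has adjacency matrix $\left(\begin{smallmatrix} D & 1 \\ 1 & 0 \end{smallmatrix}\right)$ with $D \neq 2$, but they remain open for $D = 2$.

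\section{Proofs of Propositions \ref{prop-few} and \ref{prop-all}}\label{sec-double}

Throughout this section, $E_{IJ}(M) = \{a,b\}$ is a double edge.

\subsection{Weights}

Let $\mu$ be the stationary distribution of the random walk on $G$ that chooses an outgoing edge uniformly at each step. The \textit{weight} of $p \in V_K$ is $\omega(p) = \mu(p)/\mu(V_K) > 0$. It does not depend on a colouring. For constant out-degree, these are Friedman's weights up to scaling, and the following lemma adapts ideas from \cite{fried,kari}. We write $S \cdot u^{-1} = \{ p \mid p \cdot u \in S \}$.

\begin{lemma}\label{lemma-weights}
Let $K \in V(M)$, and fix a colouring whose minimal images have cardinality $r$.
\begin{enumerate}[label=(\arabic*)]
\item For $S \se V_K$, we have $\omega(S) = \sum_c \lambda_c \, \omega(S \cdot c^{-1})$, where $c$ ranges over the colours ending at $K$. The coefficients $\lambda_c$ are positive, sum to $1$, are equal on parallel edges, and depend neither on $S$ nor on the colouring.
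\item The restriction of $\omega$ to $V_K$ is a convex combination of vectors $[U]/r$, for minimal images $U \se V_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $c$ starts at a state $K'$ of out-degree $d$, put $\lambda_c = \mu(V_{K'})/(d \, \mu(V_K))$. The identity in (1) is then the stationarity of $\mu$, and $S = V_K$ gives $\sum_c \lambda_c = 1$.

For (2), consider the random walk on minimal images that applies a uniformly chosen available colour at each step. Let $\nu$ be a stationary distribution for it. Since colours map minimal images bijectively to minimal images, $\sum_U \nu(U) [U]/r$ is a stationary distribution for the walk on $G$. By strong connectedness, it equals $\mu$.
\end{proof}

\subsection{At most three forks}

Call $f: V_I \to \R$ \textit{null} for a colouring if $f$ sums to zero on every minimal image in $V_I$. By Lemma \ref{lemma-weights}(2), a null function is orthogonal to $\omega$. If $f$ is null and $u$ is a word from $I$ to $I$, then $p \mapsto f(p \cdot u)$ is null.

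\begin{lemma}\label{lemma-flip}
Let $x$ be a fork over $(I,J)$ with followers $y,z \in V_J$, and let $\Phi'$ be obtained from $\Phi$ by a flip at $x$. If $f$ is null for both colourings, then $f(y \cdot v) = f(z \cdot v)$ under $\Phi$ for every word $v$ from $J$ to $I$.
\end{lemma}

\begin{proof}
Suppose that $v$ is a shortest counterexample. We claim that, for every suffix $v'$ of $v$, the function $p \mapsto f(p \cdot v')$ is the same for $\Phi$ and $\Phi'$. This follows by induction on the length of $v'$. Indeed, the colourings act differently on the first letter of $v' = cv''$ only if $c \in \{a,b\}$ and $p = x$, and in that case $f(y \cdot v'') = f(z \cdot v'')$ by the minimality of $v$.

Hence the two functions $p \mapsto f(p \cdot av)$, computed with $\Phi$ and with $\Phi'$, differ at $x$ and nowhere else. Each is null for its own colouring, so both are orthogonal to $\omega$. This contradicts $\omega(x) > 0$.
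\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-few}]
Let $N$ be the set of forks over $(I,J)$, with $1 \leq |N| \leq 3$. Suppose that all colourings have trivial stability relation. Let $Z$ be the space of functions on $V_I$ that vanish off $N$ and are orthogonal to $\omega$, so that $\dim Z \leq 2$. Let $Z(\Phi) \se Z$ be the subspace of those that are null for $\Phi$.

For each $\Phi$ and each $x \in N$, the space $Z(\Phi)$ contains a function with values in $\{0, \pm 1\}$ that is nonzero at $x$. To see this, choose a magic word $v$ starting at $J$ with $q := x \cdot av \neq x \cdot bv$. The words $av$ and $bv$ both map each minimal image in $V_I$ bijectively onto $V_J \cdot v$. So the indicator function of $\{q\} \cdot (av)^{-1}$, minus that of $\{q\} \cdot (bv)^{-1}$, is as required.

In particular, $Z(\Phi) \neq 0$. If $Z(\Phi) \neq Z$, then $|N| = 3$ and $Z(\Phi)$ is spanned by a function with values $\pm 1$ on all of $N$. The state at which this function takes its minority sign weighs as much as the other two together, which determines the function up to sign. It follows that any two of the spaces $Z(\Phi)$ have a nonzero common element.

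Take $\Phi, \Phi', y, z$ as in Lemma \ref{lemma-flip}, and a nonzero $f \in Z(\Phi) \cap Z(\Phi')$. Since $f$ takes both signs and $|N| \leq 3$, there is a state $q \in V_I$ at which $f$ takes a value that it takes nowhere else. Any word $u$ starting at $J$ has an extension $uv$ with $y \cdot uv = q$ under $\Phi$, and Lemma \ref{lemma-flip} then forces $z \cdot uv = q$. Thus $y \sim_\Phi z$, a contradiction.
\end{proof}

\subsection{A fiber consisting of forks}

\begin{proof}[Proof of Proposition \ref{prop-all}]
Suppose that all colourings have trivial stability relation. Fix the colours of all edges not lying over $(I,J)$. We colour the remaining edges in stages. Let $P \se V_I$ be the set of states whose edges over $(I,J)$ have been coloured so far; initially $P = \emptyset$.

Call a subset of a fiber \textit{secure} if, in every completion of the current partial colouring, some word sends it to a single state. Let $m > 0$ be the largest weight of a secure set. For a subset $S$ of a fiber, let $\partial S$ be the set of states in $V_I \sm P$ having exactly one of their two followers in $V_J$ inside $S$. We show that, if $P \neq V_I$, then we can colour a further nonempty set $X$ of states so that $m$ increases by at least $\omega(X)/2$.

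We first find a secure set $S$ of weight $m$ with $\partial S \neq \emptyset$. If $S$ is secure of weight $m$ and $\partial S = \emptyset$, then the sets $S \cdot c^{-1}$ do not depend on the completion. They are therefore secure, and by Lemma \ref{lemma-weights}(1) they all have weight $m$. So, if the desired set did not exist, we could fix a completion and a secure set $S$ of weight $m$, and conclude inductively that $\partial(S \cdot v^{-1}) = \emptyset$ for all words $v$. Let $y,z \in V_J$ be the followers of a state in $V_I \sm P$. Any word $u$ starting at $J$ has an extension $uv$ with $y \cdot uv \in S$. Then $z \cdot uv \in S$ as well, and a further word merges the two states. Thus $y,z$ would be stable, a contradiction.

Now let $S \se V_J$ be secure of weight $m$, with $X = \partial S \neq \emptyset$. For colours $c \neq a,b$ ending at $J$, the set $S \cdot c^{-1}$ is secure and has weight at most $m$. By Lemma \ref{lemma-weights}(1), every completion satisfies $\omega(S \cdot a^{-1}) + \omega(S \cdot b^{-1}) \geq 2m$. Each state of $X$ lies in exactly one of these two sets. The sets $S_a = (S \cdot a^{-1}) \sm X$ and $S_b = (S \cdot b^{-1}) \sm X$ do not depend on the completion, and
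\[
\omega(S_a) + \omega(S_b) \geq 2m - \omega(X).
\]
Say $\omega(S_a) \geq m - \omega(X)/2$. Colour the states of $X$ so that $X \cdot a \se S$. Then $S_a \cup X$ is secure and has weight at least $m + \omega(X)/2$, as claimed.

When the process ends, we have a colouring in which some word collapses a set of weight greater than $\omega(V_I)/2 = 1/2$ to a single state. Such a set meets each minimal image at most once, so its weight is at most $1/r$ by Lemma \ref{lemma-weights}(2). Hence $r = 1$, and every singleton is a minimal image. By Lemma \ref{lemma-dipole}, the two followers in $V_J$ of any fork over $(I,J)$ are stable, a contradiction.
\end{proof}

\section{Proof of Proposition \ref{prop-bypass}}\label{sec-bypass}

In the first two subsections, $H$ is a graph of constant out-degree two, not necessarily strongly connected. A \textit{road colouring} of $H$ labels the two edges leaving each state by $\alpha$ and $\beta$; we use the same letters for the resulting maps on $V(H)$. Here a \textit{fork} is a state with two distinct followers, and a flip exchanges the labels at one state. Two distinct states are \textit{twins} if their edges have the same targets, counted with multiplicity. We call $H$ \textit{source-free} if each state has an incoming edge.

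\subsection{Unique tallest trees, following Trahtman}

The \textit{height} of a state $p$ under $\alpha$ is the least $h \geq 0$ such that $p\alpha^h$ is periodic, and $p\alpha^h$ is the \textit{root} of $p$. The next lemma and its case analysis are due to Trahtman \cite{traht} (see also \cite{bp}). We include a proof because we need it with source-freeness in place of strong connectedness.

\begin{lemma}\label{lemma-traht}
Suppose that $H$ is source-free, has a fork, and has no twins. Then $H$ has a road colouring in which the maximum height under $\alpha$ is positive and all states of maximum height have the same root.
\end{lemma}

\begin{proof}
Suppose first that a flip at some state $t$ changes a map $\alpha$ of maximum height $h$ into a map $\alpha'$ of larger maximum height. We claim that all states $q$ of $\alpha'$-height greater than $h$ have the same root, so that $\alpha'$ is as required. The $\alpha'$-orbit of $q$ meets $t$, since otherwise it would equal the $\alpha$-orbit. If $t$ is not $\alpha'$-periodic, then $q$ has the same root as $t$. If $t$ is $\alpha'$-periodic, then $q, q\alpha', \dots, q\alpha'^h$ all differ from $t$. Hence $q\alpha'^h = q\alpha^h$ is periodic for $\alpha$ but not for $\alpha'$, so its $\alpha$-cycle contains $t$. It therefore lies on the path from $t\alpha$ to $t$ along that cycle, which is also an $\alpha'$-path. Thus $q$ has the same $\alpha'$-root as $t\alpha$. This proves the claim.

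It remains to exclude the possibility that no flip increases the maximum height. Since flips are reversible, all road colourings would then have the same maximum height $h$. We have $h \geq 1$, since two permutations cannot differ at exactly one state. Choose $\alpha$ with as many periodic states as possible. Let $p$ have height $h$ and root $\rho$, and let $Z$ be the cycle through $\rho$. The state $p$ has no $\alpha$-preimage, so $p = t\beta$ for some $t$. Let $\alpha'$ result from a flip at $t$.

If $t$ is not in the $\alpha$-orbit of $p$, then $t$ has $\alpha'$-height $h+1$. If $t \in \{p, \dots, p\alpha^{h-1}\}$, then $\alpha'$ has all the cycles of $\alpha$ and one more. Both are impossible, so $t \in Z$. Let $\ell \geq 0$ be least with $t\alpha^{\ell+1} = \rho$. In passing to $\alpha'$, we lose the $\ell$ periodic states $t\alpha, \dots, t\alpha^\ell$ and gain the $h$ periodic states $p, \dots, p\alpha^{h-1}$. So $\ell \geq h$. Since $t\alpha$ has $\alpha'$-height $\ell$, in fact $\ell = h$.

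Thus $\alpha'$ also has as many periodic states as possible, and under it $t\alpha$ has height $h$ and root $\rho$. The distinct states $t\alpha^h$ and $p\alpha^{h-1}$ precede $\rho$ on its $\alpha$-cycle and its $\alpha'$-cycle respectively. They are not twins, so one of them is a fork. Replacing $(\alpha, p)$ by $(\alpha', t\alpha)$ if necessary, we may assume that the predecessor $s$ of $\rho$ on $Z$ is a fork.

Flip $\alpha$ at $s$. This leaves intact the path from $p$ to $\rho$ and all cycles other than $Z$. If $\rho$ is no longer periodic, then $p$ has height greater than $h$. If $\rho$ is still periodic, then its cycle runs through all of $Z$ and continues to $s\beta \neq \rho$, so there are more periodic states than before. Both are contradictions.
\end{proof}

\subsection{Road colouring in the presence of a transitive group}

Let $T = V(H)$, and let $\Gamma$ be a transitive group of permutations of $T$. Its elements need not be automorphisms of $H$.

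\begin{defn}[invariant families and good colourings]
Given a road colouring of $H$, an \textit{invariant family} is a nonempty family $\cU$ of nonempty subsets of $T$ such that $\alpha$, $\beta$, and all elements of $\Gamma$ map each member of $\cU$ bijectively onto a member of $\cU$. The road colouring is \textit{good} if, for every invariant family $\cU$, the span of $\{ [U] \mid U \in \cU \}$ contains a dipole.
\end{defn}

\begin{prop}\label{prop-group}
If $H$ has a fork, then $H$ has a good road colouring.
\end{prop}

The span associated with an invariant family is invariant under $\alpha$, $\beta$, and $\Gamma$. By transitivity, it contains $[T]$, and every state lies in a member of the family. Writing $\Delta = \alpha - \beta$, we see that each of the following conditions makes a road colouring good.
\begin{enumerate}[label=(G\arabic*)]
\item Every invariant family has a member $U$ on which some two words in $\alpha, \beta$ differ at exactly one state.
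\item For some $n$, the vector $[T]\Delta^n$ is a nonzero multiple of a dipole.
\end{enumerate}

To \textit{amalgamate} two twins is to identify them, keeping one copy of their pair of outgoing edges. This preserves source-freeness. Suppose that $\bar H$ is obtained from $H$ by at most $j$ successive amalgamations, with quotient map $\pi$. Then every road colouring of $\bar H$ \textit{lifts} to a road colouring of $H$ such that $\pi$ commutes with $\alpha, \beta$ and
\begin{equation}\label{eq-lift}
\pi(p) = \pi(q) \implies pw = qw \quad \text{for all words $w$ in $\alpha,\beta$ of length at least $j$.}
\end{equation}
For one amalgamation, label the edges of the two twins alike. The general case follows by induction.

\begin{lemma}\label{lemma-twin}
If $H$ has no good road colouring, then every fork of $H$ has exactly one twin.
\end{lemma}

\begin{proof}
Let $x$ be a fork. Choose $\sigma \in \Gamma$ taking one follower of $x$ to $x$, and move the target of every edge by $\sigma$. This replaces each road colouring $(\alpha,\beta)$ by $(\alpha\sigma, \beta\sigma)$, and changes neither the invariant families, the forks, nor the twins. So we may assume that $F(x) = \{x,x'\}$ with $x' \neq x$.

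Let $T_\infty$ be the set of states at which arbitrarily long paths end. It contains every cycle, and in particular $x$. No edge leaves $T_\infty$, the subgraph on $T_\infty$ is source-free, and every path of length $|T|$ ends in $T_\infty$. For any road colouring and any invariant family, each $p \in T_\infty$ lies in a member contained in $T_\infty$. Indeed, write $p = p_0 w$ with $w$ of length $|T|$, and apply $w$ to a member containing $p_0$.

Amalgamate twins in the subgraph on $T_\infty$ until none remain. Let $j$ be the number of steps, $\bar H$ the result, and $\pi$ the quotient map. In Cases 1 and 2 below, the states outside $T_\infty$ are coloured arbitrarily.

\medskip
\textit{Case 1: $\bar H$ has a fork.} Colour $\bar H$ as in Lemma \ref{lemma-traht}, with maximum height $h \geq 1$, and lift the colouring. Given an invariant family, take a member $U \se T_\infty$ containing a state $p$ such that $\pi(p)$ has height $h$. For every other $q \in U$, the height of $\pi(q)$ is less than $h$. Otherwise we would have $\pi(q\alpha^h) = \pi(p\alpha^h)$, and $\alpha^{h+j}$ would not be injective on $U$, by \eqref{eq-lift}.

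Let $n \geq 1$ be a common multiple of the lengths of the $\alpha$-cycles in $\bar H$, and put $u = \alpha^{h-1}$, $v = \alpha^{h-1+n}$. Then $\pi(qu) = \pi(qv)$ for $q \in U \sm \{p\}$, while $\pi(pu) \neq \pi(pv)$. Since $\bar H$ has no twins, any two distinct states of $\bar H$ are kept distinct by at least one letter. So there is a word $w$ of length $j$ with $\pi(puw) \neq \pi(pvw)$. By \eqref{eq-lift}, the words $uw$ and $vw$ differ on $U$ only at $p$. Thus (G1) holds, and this case cannot occur.

\medskip
It follows that $\bar H$, being source-free and without forks, is a disjoint union of cycles with doubled edges. The state $\pi(x)$ has a loop, so it is one of these cycles. Let $C = \pi^{-1}(\pi(x))$ and $C' = T_\infty \sm C$. No edge leaves $C$ or $C'$, so these sets may be coloured independently. Also $x, x' \in C$. Give $C'$ a colouring lifted from $\bar H$. By \eqref{eq-lift},
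\begin{equation}\label{eq-rest}
q \alpha w = q \beta w \quad \text{for all $q \in C'$ and all words $w$ of length $j$.}
\end{equation}

\medskip
\textit{Case 2: $|C| \geq 3$.} The amalgamations reduce $C$ to a single state, passing through source-free graphs $C_3$ and $C_2$ with three and two states. The two states of $C_2$ are twins, so each of them has one edge to each state. Hence the states of $C_3$ can be named $1, 1', 2$, with $1,1'$ twins, so that each state has one edge to $2$ and one into $\{1,1'\}$. Since $C_3$ is source-free, we may take $F(1) = F(1') = \{1,2\}$ and $F(2) = \{1',2\}$. Colour $C_3$ by
\[
\alpha: \; 1 \mapsto 1, \;\; 1' \mapsto 2, \;\; 2 \mapsto 1', \qquad\qquad
\beta: \; 1 \mapsto 2, \;\; 1' \mapsto 1, \;\; 2 \mapsto 2,
\]
and lift this colouring to $C$. On $C_3$, the map $\alpha$ is a permutation and $\beta^2$ is constant. By \eqref{eq-lift}, $\beta^{j+2}$ is constant on $C$, so a member of an invariant family meets $C$ at most once. Take a member $U \se T_\infty$ containing a state $p \in C$ that lies above $1$. The words $\alpha\alpha^j$ and $\beta\alpha^j$ differ at $p$, and by \eqref{eq-rest} they agree on $U \sm \{p\} \se C'$. Thus (G1) holds, and this case cannot occur either.

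\medskip
\textit{Case 3: $C = \{x,x'\}$.} Then $x'$ is a twin of $x$. Suppose that $x$ has another twin $x''$. Its followers are in $C$, so $x'' \notin T_\infty$. Colour $C$ so that $\alpha$ is the identity and $\beta$ is the transposition. Then $x\Delta = -x'\Delta = x - x'$, and $(x-x')\Delta = 2(x-x')$. By \eqref{eq-rest}, $q\Delta^{j+1} = 0$ for $q \in C'$. So, with $n = |T| + j + 1$ and any colouring of $T \sm T_\infty$, the vector $[T]\Delta^n$ is a multiple of $x - x'$.

Colour the states of $T \sm T_\infty$ independently and uniformly at random, and write $x''\Delta = \epsilon (x - x')$ with $\epsilon = \pm 1$. If $p \in T_\infty$, then $p\Delta^n$ is not random. If $p \notin T_\infty$, then $p$ lies on no cycle, so a flip at $p$ negates $p\Delta^n$; and it leaves $\epsilon$ unchanged if $p \neq x''$. Hence $\epsilon \, p\Delta^n$ has mean zero for every $p \neq x''$, and
\[
\mathbb{E}\big( \epsilon \, [T]\Delta^n \big) = \mathbb{E}\big( \epsilon \, x''\Delta^n \big) = 2^{n-1}(x - x') \neq 0.
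\]
So some colouring satisfies (G2), a contradiction. Therefore $x'$ is the only twin of $x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-group}]
By Lemma \ref{lemma-twin}, we may assume that the forks fall into pairs of twins. Colour the two members of each pair oppositely, so that $[T]\Delta = 0$. Then flip at one fork, whose followers are $y,z$, say. In the new colouring, $[T]\Delta = \pm 2(y - z)$, so (G2) holds.
\end{proof}

\subsection{Obtaining a colouring with a stable pair}

\begin{proof}[Proof of Proposition \ref{prop-bypass}]
Call a word in $M$ \textit{safe} if it contains neither $a$ nor $b$, and call a safe word from $I$ to $I$ a \textit{safe cycle}. Flips of the colours $a,b$ do not affect the action of safe words. Let $R \se V_I$ be the set of images of $x$ under safe cycles, including the empty one. Safe cycles map $R$ into itself, and by hypothesis any state of $V_I$ can be sent to any state of $R$ by a safe cycle.

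\medskip
\textit{Step 1: a set with a transitive group.} By repeatedly sending a state outside $R$ to $x$, we obtain a safe cycle mapping $V_I$ into $R$. Among all such safe cycles, choose $e$ so that $T = V_I \cdot e$ is as small as possible. For any safe cycle $g$, we have $T \cdot ge = V_I \cdot ege \se T$, so $ge$ permutes $T$ by minimality. In particular, $e$ permutes $T$, and every safe cycle is injective on $T$.

Let $\Gamma$ be the group of permutations of $T$ induced by the safe cycles that preserve $T$. It is transitive. Indeed, given $p,q \in T$, choose $q_0 \in T$ with $q_0 \cdot e = q$ and a safe cycle $g$ with $p \cdot g = q_0$; then $ge$ sends $p$ to $q$.

\medskip
\textit{Step 2: a return to $T$ that is unaffected by flips.} Let $X = \{ p \in R \mid p \cdot a \neq p \cdot b \}$, so that $x \in X$. Consider the words $v$ from $J$ to $I$ such that, under $\Phi$,
\[
p \cdot ave \neq p \cdot bve \quad \text{for some } p \in X.
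\]
If there is no such word, then $x \cdot a \sim_\Phi x \cdot b$, since every word starting at $J$ extends to one ending at $I$, and we are done. Otherwise, let $v$ be a shortest such word, and let $p_0 \in X$ be a witness.

We claim that the map $V_J \to T$ given by $ve$ is unchanged by any set of flips at states of $X$. We prove this for $v'e$, for each suffix $v'$ of $v$, by induction on the length of $v'$. It holds for the empty suffix because $e$ is safe. For $v' = cv''$, flips affect the first letter only if $c \in \{a,b\}$. In that case $v''$ runs from $J$ to $I$ and is shorter than $v$, so $p \cdot av''e = p \cdot bv''e$ for all $p \in X$, and the flips make no difference.

\medskip
\textit{Step 3: a graph of out-degree two.} Choose a safe cycle $g$ with $p_0 \in T \cdot g$. Define a graph $H$ on $T$ by giving each $q \in T$ one edge to $q \cdot gave$ and one to $q \cdot gbve$, computed with $\Phi$. The state that $g$ sends to $p_0$ is a fork of $H$. If $q$ is any fork of $H$, then $q \cdot g \in X$. By Step 2 and the injectivity of $g$ on $T$, a flip of $\Phi$ at $q \cdot g$ exchanges $q \cdot gave$ and $q \cdot gbve$, and does not change the action of these two words elsewhere on $T$.

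Consequently, every road colouring $(\alpha,\beta)$ of $H$ is the action on $T$ of the words $gave$ and $gbve$ under some colouring $\Phi'$ obtained from $\Phi$ by flips in $X$. Choose $\Phi'$ so that $(\alpha,\beta)$ is good with respect to $\Gamma$, using Proposition \ref{prop-group}.

Let $\cU$ be the family of minimal images of $\Phi'$ contained in $T$. It is nonempty, since $e$ maps $V_I$ into $T$. It is an invariant family, since $\alpha$, $\beta$, and the elements of $\Gamma$ are all given by words under $\Phi'$. Its span therefore contains a dipole $y - z$, and $y \sim_{\Phi'} z$ by Lemma \ref{lemma-dipole}.
\end{proof}

\end{document}
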